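# The size of Riedtmann–Zwara witnesses for degenerations of complexes and modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marquardt characterised degenerations $M\le_{\deg}N$ of bounded complexes of projective modules by exact sequences, or triangles, $N\to M\oplus Z\to Z$ with an unspecified complex $Z$. We determine how large $Z$ has to be. If $M$ has total dimension $d$, one can take $\dim Z\le d\,4^{d^2}$. Over every strictly wild algebra, dimension $2^{\Omega(d^2)}$ is sometimes necessary, even for two-term complexes and even in the derived category. The same bounds hold in Zwara's theorem for modules. We also show that deciding degeneration is NP-hard, and that the hom order does not imply virtual degeneration.

## 1. Introduction

Let $k$ be an algebraically closed field of any characteristic and $\Lambda$ a finite-dimensional $k$-algebra. Let $P=(P^i)$ be a finitely supported sequence of finite-dimensional projective $\Lambda$-modules, and put $|P|=\sum_i\dim P^i$. The complexes with terms $P^i$ form a variety $\mathcal C_P$, on which $G_P=\prod_i\operatorname{Aut}_\Lambda(P^i)$ acts. We write $M\le_{\deg}N$ if $N$ lies in the orbit closure of $M$. We use the same notation for modules.

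A complex or module $Z$ is a *witness* for $(M,N)$ if it fits into one of the exact sequences
$$0\to N\to M\oplus Z\to Z\to0,\qquad 0\to Z\to M\oplus Z\to N\to0. \tag{S}$$
The corresponding distinguished triangles are
$$N\to M\oplus Z\to Z\to N[1],\qquad Z\to M\oplus Z\to N\to Z[1]. \tag{T}$$

### Previous results

For modules, $M\le_{\deg}N$ holds if and only if a witness exists, by Riedtmann [Rie] and Zwara [Zw]. Ringel [Rin] gives a construction relating the two sequences (S). Jensen, Su and Zimmermann [JSZ] proved an analogue for derived categories. Marquardt [Ma] proved that degeneration in $\mathcal C_P$ is equivalent to the existence of either sequence (S) with $Z$ a bounded complex of projectives. She also proved that degeneration in her ind-variety for $K^b(\operatorname{proj}\Lambda)$ is equivalent to the existence of either triangle (T).

These theorems do not bound the size of $Z$. Aehle, Riedtmann and Zwara [ARZ] studied a numerical invariant, the complexity of a degeneration. I am not aware of an earlier explicit bound on $Z$ in terms of $\dim M$, or of a superpolynomial lower bound, even for modules.

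### New results

**Theorem A.** *Let $M,N\in\mathcal C_P$, let $e=\dim G_P\le|P|^2$, and let $h=4^e$. The following are equivalent.*

1. *$M\le_{\deg}N$.*
2. *There is a complex $Z\in\mathcal C_{P^{\oplus h}}$, filtered by $h$ copies of $N$, that fits into both sequences (S).*
3. *Some $Z\in K^b(\operatorname{proj}\Lambda)$ fits into one of the triangles (T).*

*Likewise, every degeneration of $d$-dimensional modules has a witness of dimension at most $d\,4^{d^2}$.*

The equivalence of (1) and (3) follows from [JSZ, Ma]. The new part is the bound in (2), which confines $Z$ to one variety depending only on $P$. Its proof combines Zwara's construction with the degree argument that Lehmkuhl and Lickteig [LL] used for tensors.

Our main result is that this bound has the correct order of growth. Recall that $\Lambda$ is *strictly wild* if there is a fully faithful functor
$$T\otimes_{k\langle x,y\rangle}-\;:\ \operatorname{mod}k\langle x,y\rangle\to\operatorname{mod}\Lambda,$$
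with $T$ free of finite rank over $k\langle x,y\rangle$. Here $\operatorname{mod}$ denotes finite-dimensional modules. An example is the path algebra $K_3$ of the quiver with three parallel arrows, via $(V;x,y)\mapsto(V,V;1,x,y)$.

**Theorem B.** *Let $\Lambda$ be strictly wild. There is $c>0$ such that the following hold for all large $d$.*

1. *There are a two-term $P$ with $|P|\le d$ and a degeneration $M\le_{\deg}N$ in $\mathcal C_P$ such that every $Z\in D^b(\operatorname{mod}\Lambda)$ fitting into a triangle (T) has $\dim H^0(Z)\ge2^{cd^2}$.*
2. *There is a degeneration of $\Lambda$-modules of dimension at most $d$ all of whose witnesses have dimension at least $2^{cd^2}$.*

Thus, over a strictly wild algebra, the worst-case size of the smallest witness is
$$2^{\Theta(d^2)}$$
for modules, for complexes, and in the homotopy category. In particular, $4^e$ cannot be replaced by $2^{o(e)}$ in Theorem A. We do not optimise the constants.

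The construction also determines the difficulty of deciding degeneration. *Approximate polynomial satisfiability* (APS) asks whether $0$ lies in the Zariski closure of the image of a polynomial map given by arithmetic circuits. It is NP-hard and includes the border rank problem for tensors [GSS].

**Theorem C.** *Let $k=\overline{\mathbb Q}$, with inputs defined over $\mathbb Q$. Deciding $M\le_{\deg}N$ is polynomial-time equivalent to APS, and hence NP-hard, both for two-term complexes of projective $K_3$-modules and for pairs of matrices under simultaneous conjugation.*

NP-hardness of orbit closure containment was previously known for 3-tensors [BILPS].

Finally, write $M\le_{\hom}N$ if $\dim\operatorname{Hom}(X,M)\le\dim\operatorname{Hom}(X,N)$ for all $X$. This is necessary for degeneration but not sufficient [Rie, Ma]. The counterexample in [Ma] is still a *virtual degeneration* in Riedtmann's sense, meaning that $M\oplus X\le_{\deg}N\oplus X$ for some $X$. To my knowledge it was not known whether the hom order always implies virtual degeneration; see [Sm, No] for these orders.

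**Theorem D.** *There are $K_3$-modules $M\le_{\hom}N$ of dimension vector $(4,4)$ such that $M\oplus X\le_{\deg}N\oplus X$ holds for no module $X$. The same failure occurs for bounded complexes of projectives and in $K^b(\operatorname{proj}K_3)$.*

## 2. Lattices and witnesses

Put $R=k[[t]]$ and $K=k((t))$, with valuation $v$. Let $A$ be a finitely generated algebra and $M,N\in\operatorname{mod}A$. This covers complexes, since complexes supported in a fixed interval are modules over a finite-dimensional algebra.

Put $L=M[[t]]$. An *$h$-lattice* for $(M,N)$ is an $A\otimes R$-submodule $Y$ with
$$t^hL\subseteq Y\subseteq L,\qquad Y/tY\cong N.$$
Parts (a) and (b) below are quantitative forms of the arguments of Zwara and Riedtmann.

**Lemma 1.**

- (a) *If $Y$ is an $h$-lattice, then $Z=Y/t^hY$ fits into both sequences (S).*
- (b) *If there is a witness of dimension $h$, then there is an $h$-lattice.*
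- (c) *Let $\mathcal I\subseteq\operatorname{mod}A$ be a full subcategory that contains $M,N$ and is closed under isomorphisms, finite direct sums and cokernels. If there is an $h$-lattice, then $\mathcal I$ contains a witness of dimension at most $h\dim M$.*

*Proof.* As an $A$-module, $L=M\oplus tL$. So every $A$-submodule $U\subseteq L$ satisfies
$$L/tU\cong M\oplus L/U. \tag{1}$$

(a) We have $Y=Y_0\oplus t^hL$, where $Y_0=Y\cap\bigoplus_{i<h}t^iM$. Hence
$$Y/t^hY\cong Y_0\oplus L/Y,\qquad Y/t^{h+1}Y\cong Y_0\oplus L/tY.$$
By (1), $Y/t^{h+1}Y\cong M\oplus Z$. Its submodules $t^hY/t^{h+1}Y\cong N$ and $tY/t^{h+1}Y\cong Z$ give the two sequences.

(b) Consider the first sequence, with epimorphism $(\psi,f):M\oplus Z\to Z$. The polynomial $\det(f-t)$ has degree $h$. Therefore $f-t$ is injective on $Z[[t]]$, and its image contains $t^hZ[[t]]$.

The map $(\psi,f-t):L\oplus Z[[t]]\to Z[[t]]$ is surjective by Nakayama's lemma, so it splits over $R$. Its kernel $Y$ thus satisfies $Y/tY\cong N$. The projection $Y\to L$ is injective, and its image contains $t^hL$.

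For the second sequence, with monomorphism $\binom\psi f$, let $Y$ be the cokernel of $\binom{\psi}{f-t}$. It is $R$-free and $Y/tY\cong N$. The map $L\to Y$ is injective, with cokernel killed by $t^h$. So $t^hY\subseteq L$ is an $h$-lattice.

(c) Put $Q_j=L/(Y+t^jL)$, so that $Q_0=0$. By (1), $Q_{j+1}$ is the cokernel of
$$N\cong Y/tY\longrightarrow L/t(Y+t^jL)\cong M\oplus Q_j.$$
By induction, $Q_h=L/Y$ lies in $\mathcal I$. Its dimension is at most $h\dim M$. It is a witness by (1) and the exact sequence $0\to Y/tY\to L/tY\to L/Y\to0$. ∎

The Riedtmann–Zwara theorem applies to $A$, since we can factor out the annihilator of the modules involved. So $M\le_{\deg}N$ if and only if there is an $h$-lattice for some $h$.

**Lemma 2.** *Let $\mathcal T:\operatorname{mod}A\to\operatorname{mod}A'$ be an exact fully faithful functor that multiplies dimensions by a constant. Then $\mathcal T$ preserves and reflects degenerations. If $Z$ is a witness for $(\mathcal TM,\mathcal TN)$, then $(M,N)$ has a witness of dimension at most $\dim Z\cdot\dim M$.*

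*Proof.* The functor preserves witnesses. Conversely, apply Lemma 1(b), and then Lemma 1(c) to the essential image of $\mathcal T$. This gives a witness $\mathcal TZ'$ with $\dim Z'\le\dim Z\cdot\dim M$. Since $\mathcal T$ is full and reflects exactness, $Z'$ is a witness for $(M,N)$. ∎

The next lemma extends an observation in [JSZ].

**Lemma 3.** *Suppose that $M,N,Z\in D^b(\operatorname{mod}\Lambda)$ fit into a triangle (T) and that $\dim H^0M=\dim H^0N$. Then $H^0Z$ is a witness for $(H^0M,H^0N)$.*

*Proof.* By the long exact sequence,
$$\dim H^0N+\dim H^0Z-\dim H^0(M\oplus Z)$$
is the sum of the ranks of the two connecting maps adjacent to degree $0$. This number is zero, so both maps vanish. ∎

## 3. The upper bound

**Lemma 4.** *Let $V$ be a finite-dimensional vector space and $\mathcal E\subseteq\operatorname{End}_k(V)$ a unital subalgebra of dimension $e$. Let $G=\mathcal E^\times$ act by conjugation on tuples of endomorphisms of $V$. If $N\in\overline{G\cdot M}$, then there is $g\in(\mathcal E\otimes K)^\times$ such that $g$, $t^{4^e}g^{-1}$ and $g^{-1}Mg$ have entries in $R$, and*
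$$g^{-1}Mg\equiv N\pmod t.$$

*Proof.* Let $O$ be the orbit of $M$ and $r=\dim O\le e$. We may assume $N\notin O$, so $r\ge1$. Identify $G$ with $\{(g,g')\in\mathcal E^2:gg'=1\}$. The orbit map $\phi(g,g')=g'Mg$ is quadratic, and its fibres over $O$ have dimension $e-r$.

Let $W$ be the intersection of $r-1$ general affine hyperplanes through $N$. Then $\overline O\cap W$ has pure dimension one, and $(\overline O\setminus O)\cap W$ is finite. Let $C$ be a component of $\overline O\cap W$ through $N$. Choose $p\in C\cap O$ lying on no other component, and choose $\gamma\in\phi^{-1}(p)$. Let $W'\subseteq\mathcal E^2$ be an intersection of $e-r$ affine hyperplanes through $\gamma$ such that $W'\cap\phi^{-1}(p)$ is finite.

The set $\phi^{-1}(W)\cap W'$ is cut out in $G$ by $e-1$ equations. So a component $\widetilde C$ through $\gamma$ has dimension at least one. This component maps into $C$ with finite nonempty fibre over $p$. It is therefore a curve dominating $C$.

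Inside $\mathcal E^2$, the set $\phi^{-1}(W)\cap W'$ is defined by linear equations and $e+r-1\le2e-1$ equations of degree at most two. Bézout's inequality [He] bounds the sum of the degrees of the components of a zero set by the product of the degrees of its equations. Hence
$$\deg\widetilde C\le\delta:=2^{2e-1}.$$

On the smooth projective model of $\widetilde C$, choose a point mapping to $N$, and expand $g$ and $g'=g^{-1}$ in a uniformiser $t$ at that point. Then $g^{-1}Mg$ is integral and reduces to $N$. The coordinates of $g$ and $g'$ have poles of order at most $\deg\widetilde C\le\delta$. Now replace $g$ by $t^\delta g$, and note that $2\delta=4^e$. ∎

**Proof of Theorem A.** Assume (1). Apply Lemma 4 to $V=\bigoplus P^i$, to $\mathcal E=\prod\operatorname{End}_\Lambda(P^i)$, and to the differentials of $M$ and $N$. Then $Y=gV[[t]]$ is an $h$-lattice with terms $Y^i\cong P^i[[t]]$. The complex $Z=Y/t^hY$ has terms $(P^i)^{\oplus h}$. Its $t$-adic filtration has $h$ factors, each isomorphic to $N$. Lemma 1(a) gives (2).

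Exact sequences of complexes of projectives split degreewise, so (2) implies (3).

A triangle (T) comes from a degreewise split exact sequence with the same end terms and with middle term $E$ homotopy equivalent to $M\oplus Z$. The complexes $E$ and $M\oplus Z$ have isomorphic terms. Homotopy equivalent complexes of projectives with isomorphic terms are isomorphic [JSZ, Lemma 1]. So $Z$ is a witness, and (1) follows from Marquardt's theorem.

For modules, use Lemma 4 with $\mathcal E=\operatorname{End}_k(k^d)$, followed by Lemma 1(a). ∎

## 4. Encoding polynomial equations as degenerations

Let $F:k^r\to k^{r'}$ be a polynomial map with $F(0)=0$, and let $\xi\in k^{r'}$. A *solution of order $h\ge1$* of $(F,\xi)$ is a vector $x\in(tR)^r$ such that
$$F(x)\equiv c\,t^h\xi\pmod{t^{h+1}}\qquad\text{for some }c\in k^\times.$$

A *matrix circuit* is a finite sequence of matrices $V_i$ over $k[x_1,\dots,x_r]$, called gates. Each gate is one of the following:

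- an input, which is a matrix of variables, with each variable occurring exactly once among all inputs;
- a constant matrix;
- the sum or product of two earlier gates;
- a block diagonal matrix formed from any number of earlier gates, with repetitions allowed.

The size of a gate is the total number of rows and columns of the gate and its operands. The size of the circuit is the sum of the sizes of its gates. The circuit *computes* $F$ if the coordinates of $F$ are the entries of certain gates, called outputs. Note that a product of two $n\times n$ matrices has size only $O(n)$.

Let $Q$ be the quiver $1\xrightarrow{\alpha}2\xrightarrow{\beta}3$, with two loops added at each of the vertices $1,3$ and seven loops added at vertex $2$.

**Proposition 5.** *Let $F$ be computed by a matrix circuit of size $w$, with $F(0)=0$. For every $\xi$ there are representations $M,N$ of $Q$ of dimension $O(w)$ such that, for every $h$, the pair $(M,N)$ has an $h$-lattice if and only if $(F,\xi)$ has a solution of order at most $h$.*

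*Proof.* Write $J_n=\sum_iE_{i,i+1}$ for the nilpotent Jordan block. The matrices $J_n,J_n^{\mathsf T}$ generate $M_n(k)$ as a unital algebra. We first transform the system twice, without changing the set of orders of its solutions.

**Step 1: one quadratic matrix equation.** For each gate introduce an unknown matrix $X_i$, standing for $V_i-V_i(0)$. To a constant, sum, block diagonal or product gate attach, respectively, the expression
$$X_i,\qquad X_i-X_j-X_l,\qquad X_i-\operatorname{diag}(X_{j_1},X_{j_2},\dots),$$
$$X_i-X_jX_l-V_j(0)X_l-X_jV_l(0).$$
Give these expressions target $0$. To each output attach also the expression $X_i$, with target the corresponding part of $\xi$.

By induction, the gate expressions vanish modulo $t^{h+1}$ exactly when $X_i\equiv V_i(x)-V_i(0)$ for all $i$, where $x$ is read off from the input unknowns. So the orders of solutions are unchanged.

Enlarge each unknown to a square matrix whose extra entries are unused. Place all the expressions as diagonal blocks of one matrix. The result has the form
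$$\sum_\mu a_\mu X_{i_\mu}b_\mu+\sum_\nu a'_\nu X_{j_\nu}e_\nu X_{l_\nu}b'_\nu$$
with constant coefficient matrices. The occurrences of unknowns have total size $O(w)$.

Let $X$ be the block diagonal matrix with one block for each occurrence. Put the $a_\mu$ and $a'_\nu$ in a block row $a$, at the positions of the linear occurrences and of the first factors. Put the $b_\mu$ in a block column $b$, at the linear occurrences. Put the $b'_\nu$ in a block column $b'$, at the second factors. Let $e'$ have the block $e_\nu$ linking the first and second factors of the $\nu$-th product. All other blocks are zero. The expression becomes
$$\Phi(X)=aXb+aXe'Xb'.$$

After adding an unused unknown and padding with zeros, all these matrices are $m\times m$ with $m=O(w)$. Call the target $\eta\in M_m(k)$.

Group the occurrences of each unknown together. Then $X$ ranges over the algebra $S$ of matrices $\operatorname{diag}_i(I_{r_i}\otimes X_i)$. This algebra is the centraliser of the three matrices
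$$\sigma_1=\operatorname{diag}_i(\lambda_iI),\qquad\sigma_2=\operatorname{diag}_i(J_{r_i}\otimes I),\qquad\sigma_3=\sigma_2^{\mathsf T},$$
where the $\lambda_i\in k$ are distinct.

**Step 2: Riccati equations.** Let $\mathbf X$ be an unknown $3m\times3m$ matrix. Write $E_{ij}(u)$ for the $3\times3$ block matrix with the single block $u$ in position $(i,j)$. Consider the expressions
$$\rho_s(\mathbf X)=D_s\mathbf X-\mathbf XA_s-\mathbf XB_s\mathbf X\qquad(1\le s\le7),$$
with coefficients and targets $\zeta_s$ as follows.

| $s$ | $D_s$ | $A_s$ | $B_s$ | $\zeta_s$ |
|---|---|---|---|---|
| $1,2$ | $E_{ss}(I)$ | $E_{ss}(I)$ | $0$ | $0$ |
| $3,4,5$ | $E_{11}(\sigma_{s-2})$ | $E_{11}(\sigma_{s-2})$ | $0$ | $0$ |
| $6$ | $E_{21}(a)+E_{13}(I)$ | $E_{21}(I)+E_{13}(b')$ | $0$ | $0$ |
| $7$ | $0$ | $-E_{23}(b)$ | $-E_{23}(e')$ | $E_{23}(\eta)$ |

Over $R/t^{h+1}$, the first six expressions vanish exactly when
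$$\mathbf X=\operatorname{diag}(X,aX,Xb')\quad\text{with }X\in S\otimes R/t^{h+1}.$$
In that case $\rho_7(\mathbf X)=E_{23}(\Phi(X))$. So the orders of solutions are again unchanged.

Such equations describe charts of quiver Grassmannians, and this step is in the spirit of their universality [Re].

**Step 3: the representations.** Put $V=k^{3m}\oplus k^{3m}$. Both $M$ and $N$ have $V$ at every vertex, and have $J_{6m},J_{6m}^{\mathsf T}$ on the loops at vertices $1$ and $3$. Writing $T_s$ for the loops at vertex $2$, the remaining maps are
$$M:\quad\alpha=\beta=I,\qquad T_s=\begin{pmatrix}A_s&B_s\\0&D_s\end{pmatrix},$$
$$N:\quad\alpha=\begin{pmatrix}0&0\\0&I\end{pmatrix},\quad\beta=\begin{pmatrix}I&0\\0&0\end{pmatrix},\qquad T_s=\begin{pmatrix}A_s&0\\\zeta_s&D_s\end{pmatrix}.$$
For $\varepsilon\in K^\times$, direct multiplication gives
$$g=\begin{pmatrix}I&0\\\mathbf X&\varepsilon I\end{pmatrix}
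\quad\Longrightarrow\quad
g^{-1}\begin{pmatrix}A_s&B_s\\0&D_s\end{pmatrix}g=
\begin{pmatrix}A_s+B_s\mathbf X&\varepsilon B_s\\\varepsilon^{-1}\rho_s(\mathbf X)&D_s-\mathbf XB_s\end{pmatrix}. \tag{2}$$

Suppose $\mathbf X$ is a solution of order $h$ with constant $c$, and put $\varepsilon=ct^h$. Take
$$Y=(\varepsilon V[[t]],\ gV[[t]],\ V[[t]]).$$
In the bases $\varepsilon I,g,I$, the arrows $\alpha,\beta$ have matrices $\varepsilon g^{-1},g$. These matrices and those in (2) are integral and reduce to the matrices of $N$. So $Y$ is an $h$-lattice, and hence an $h'$-lattice for every $h'\ge h$.

Conversely, let $Y_1\subseteq Y_2\subseteq Y_3$ be an $h'$-lattice. The lattices $Y_1$ and $Y_3$ are stable under $M_{6m}(R)$, so each is a power of $t$ times $V[[t]]$. After rescaling $Y$, we have $Y_3=V[[t]]$ and $Y_1=t^hV[[t]]$ with $0\le h\le h'$. Since $\beta\alpha=0$ in $N$, we have $h\ge1$.

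Choose basis matrices $g_i$ of the $Y_i$ lifting an isomorphism $N\cong Y/tY$. We may multiply each $g_i$ on the right by a matrix congruent to $I$ modulo $t$. We may also multiply all three by a common nonzero scalar. The reductions of $t^{-h}g_1$ and $g_3$ commute with $J_{6m}$ and $J_{6m}^{\mathsf T}$, so they are scalars. We can therefore arrange that $g_3=I$ and $g_1=\varepsilon I$, with $\varepsilon=ct^h$ and $c\in k^\times$.

The arrows $\beta,\alpha$ now show that $g_2$ and $\varepsilon g_2^{-1}$ are integral, with
$$g_2\equiv\operatorname{diag}(I,0),\qquad\varepsilon g_2^{-1}\equiv\operatorname{diag}(0,I)\pmod t.$$
By the first congruence, a permitted right multiplication gives
$$g_2=\begin{pmatrix}I&0\\\mathbf X&\Sigma\end{pmatrix},\qquad\mathbf X\equiv0\pmod t.$$
By the second, $\varepsilon\Sigma^{-1}\equiv I$. Multiplying on the right by $\operatorname{diag}(I,\varepsilon\Sigma^{-1})$, we get $\Sigma=\varepsilon I$. Comparing (2) with $N$ gives $\rho_s(\mathbf X)\equiv ct^h\zeta_s\pmod{t^{h+1}}$. So $\mathbf X$ is a solution of order $h\le h'$. ∎

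## 5. A circuit of size $O(n)$ that forces order $2^{n^2}$

A chain of scalar squarings of size $O(n)$ forces only order $2^{O(n)}$. To reach $2^{n^2}$, we simulate $n^2$ successive squarings by a bounded number of $n\times n$ matrix products. The simulation is valid only on one branch of the solution set. The first lemma shows how to exclude branches of smaller order.

**Lemma 6.** *Let $F=(F_1,\dots,F_r):k^r\to k^r$ be a polynomial map with $F(0)=0$, such that $x_1$ divides some $F_i$. Suppose that, for every $\xi$ with $\xi_r=1$, the system $(F,\xi)$ has a solution of order $H$ with $x_1=t$. Then there are $\lambda\in k^\times$ and $\xi\in k^r$ such that the system*
$$\widetilde F(x,x')=\bigl(F(x),\,F(x'),\,x'_1-\lambda x_1\bigr),\qquad\widetilde\xi=(\xi,\,\lambda^H\xi,\,0)$$
*has a solution of order $H$ and no solution of smaller order.*

*Proof.* The hypothesis implies $F_r\ne0$. Any $r+1$ rational functions on $k^r$ are algebraically dependent. So there is an identity
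$$\sum_{(a,b)\in\mathcal S}p_{ab}\Bigl(\frac{F_1}{F_r},\dots,\frac{F_{r-1}}{F_r}\Bigr)\,x_1^aF_r^b=0, \tag{3}$$
where $\mathcal S$ is finite and nonempty and the $p_{ab}$ are nonzero polynomials. Choose $\xi\in(k^\times)^r$ with $\xi_r=1$ such that every $\pi_{ab}=p_{ab}(\xi_1,\dots,\xi_{r-1})$ is nonzero.

Let $x$ be any solution of $(F,\xi)$, of order $h$ and with constant $c$. Every $F_i(x)$ has valuation $h$, and $x_1$ divides one of them. Hence $x_1=\alpha t^u+\cdots$ with $\alpha\ne0$ and $1\le u\le h$. The terms of lowest order in (3) give
$$\sum\pi_{ab}\,\alpha^ac^b=0, \tag{4}$$
summed over those $(a,b)\in\mathcal S$ that minimise $au+bh$.

Write $h/u=m/l$ in lowest terms. The sum (4) has at least two terms, so $(l,m)$ lies in a finite set $\mathcal N$ depending only on $\mathcal S$. The minimisers differ by integer multiples of $(-m,l)$. So (4) says that $c^l\alpha^{-m}$ is a root of a nonzero Laurent polynomial depending only on $(l,m)$. Consequently there is a finite set $\Gamma\subset k^\times$, independent of the solution, such that
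$$c^l\alpha^{-m}\in\Gamma.$$

Choose $\lambda\in k^\times$ such that $\lambda^{Hl-m}\notin\Gamma\Gamma^{-1}$ for every $(l,m)\in\mathcal N$ with $m\ne Hl$. This excludes only finitely many values of $\lambda$.

If $x(t)$ is the solution given by the hypothesis, then $(x(t),x(\lambda t))$ solves $(\widetilde F,\widetilde\xi)$ with order $H$.

Conversely, let $(x,x')$ be a solution of order $h$ with constant $c$. Then $x$ and $x'$ both solve $(F,\xi)$ with order $h$, with constants $c$ and $\lambda^Hc$. Write $x_1=\alpha t^u+\cdots$. Since $u\le h$, the last equation gives $x'_1=\lambda\alpha t^u+\cdots$. Thus both $c^l\alpha^{-m}$ and $\lambda^{Hl-m}c^l\alpha^{-m}$ lie in $\Gamma$. By the choice of $\lambda$, we have $m=Hl$. Hence $h=Hu\ge H$. ∎

**Lemma 7.** *For every power of two $n\ge2$, there is a map $F$ that is computed by a matrix circuit of size $O(n)$ and satisfies the hypotheses of Lemma 6 with*
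$$H=(8n^2+2n+2)\,2^{n^2}.$$

The quadratic exponents below come from Strassen's degeneration of matrix multiplication to a diagonal tensor [St].

*Proof.* Matrix indices run over $0,\dots,n-1$. The variables are two $n\times n$ matrices $U,W$ and two scalars $q,s$. The distinguished variable $x_1$ is $U_{00}$.

**Definition of $F$.** For $\kappa\in\{n-1,2n-1\}$, put $\Delta_\kappa=\operatorname{diag}_i(q^{(i-\kappa)^2})$. Define
$$\Omega=(q^{2ij})_{i,j},\qquad
\langle U,W\rangle=\sum_\kappa q^{8n^2-2\kappa^2}\,\Delta_\kappa U\Delta_\kappa W\Delta_\kappa,$$
$$U^+=\operatorname{diag}_i(q^{2n-2i})\,UJ_n^{\mathsf T}
+\operatorname{diag}_i(q^{2n+2i(n-1)})\,\bigl(J_nUE_{0,n-1}+qE_{n-1,n-1}\bigr).$$
With $\nu=8n^2+2n+2$, put
$$F=\Bigl(\langle\Omega,W\rangle-\langle U,\Omega\rangle,\quad
\langle U^+,\Omega\rangle-q^{2n}\langle U,W\rangle,\quad
sU_{00},\quad q^\nu\Bigr).$$
This map has $2n^2+2$ variables and $2n^2+2$ coordinates. It vanishes at $0$, and $U_{00}$ divides one of its coordinates.

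**Circuit size.** A single power of $q$ with exponent $O(n^2)$ takes $O(\log n)$ scalar products. A geometric progression of length $n$ takes $O(n)$. So does the list $(q^{j^2})_{0\le j\le2n}$, because $q^{(j+1)^2}=q^{j^2}q^{2j+1}$. Block diagonal gates therefore produce all the diagonal and scalar matrices above at cost $O(n)$.

For $\Omega_m=(q^{2ij})_{i,j<m}$ and $\Theta=\operatorname{diag}_{i<m}(q^{2mi})$, we have
$$\Omega_{2m}=\begin{pmatrix}\Omega_m&\Theta\Omega_m\\\Omega_m\Theta&q^{2m^2}\Theta\Omega_m\Theta\end{pmatrix}.$$
This step costs $O(m)$, so $\Omega=\Omega_n$ costs $O(n)$ in total. A bounded number of further gates of size $O(n)$ computes $F$.

**Entrywise multiplication.** For an $n\times n$ array $u$, write $\widehat u=(q^{2ij}u_{ij})$. Thus $\Omega=\widehat{\mathbf1}$, where $\mathbf1$ is the all-ones array. The identity
$$(i+j+l-\kappa)^2=(i-\kappa)^2+(j-\kappa)^2+(l-\kappa)^2+2(ij+il+lj)-2\kappa^2$$
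gives
$$\langle\widehat u,\widehat w\rangle_{ij}=q^{8n^2-2ij}(u*w)_{ij},\qquad
(u*w)_{ij}:=\sum_{\kappa,l}q^{(i+j+l-\kappa)^2}u_{il}w_{lj}. \tag{5}$$

Call a triple $(i,l,j)$ *admissible* if $i+l+j\equiv-1\pmod n$. This is equivalent to $i+l+j\in\{n-1,2n-1\}$. Any two of the three indices extend to a unique admissible triple. Hence
$$(u*w)_{ij}\equiv u_{il}w_{lj}\pmod q\qquad\text{for admissible }(i,l,j). \tag{6}$$

Number the admissible triples by $\mu=ni+l\in\{0,\dots,n^2-1\}$, and write $u_\mu=u_{il}$ and $w_\mu=w_{lj}$. Put $u_{n^2}=q$, and define the shifted array $u^+$ by $u^+_{il}=u_{ni+l+1}$. If $U=\widehat u$, then the definition of $U^+$ gives $U^+=q^{2n}\widehat{u^+}$.

**The solution.** Let $\xi=(\xi',\xi'',\xi''',1)$ be given. We solve $F=q^\nu\xi$ with $U=\widehat u$ and $W=\widehat w$. By (5), the two matrix equations hold if
$$(\mathbf1*w-u*\mathbf1)_{ij}=q^{2n+2+2ij}\xi'_{ij},\qquad
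(u^+*\mathbf1-u*w)_{ij}=q^{2+2ij}\xi''_{ij}.$$
By (5) and (6), these equations have the form
$$w_\mu-u_\mu=qf_\mu,\qquad u_{\mu+1}-u_\mu w_\mu=qf'_\mu\qquad(0\le\mu<n^2), \tag{7}$$
where $f_\mu,f'_\mu$ are polynomials in $u,w,q$ without constant term.

Set $u_0=t$. The linear parts of (7) are $w_\mu-u_\mu$ and $u_{\mu+1}$. So the Jacobian at the origin with respect to the remaining $2n^2$ unknowns, which include $q=u_{n^2}$, is invertible. The formal implicit function theorem gives a solution with all entries in $tR$.

Modulo the ideal $tqR$, the equations (7) give $u_{\mu+1}\equiv u_\mu^2$. Hence $q\equiv t^{2^{n^2}}\pmod{tqR}$, and so $v(q)=2^{n^2}$. Finally, put $s=\xi'''q^\nu/t\in tR$. Then $U_{00}=t$ and $F=q^\nu\xi$. This is a solution of order $\nu2^{n^2}=H$. ∎

## 6. Proofs of Theorems B and C

We use two standard functors.

First, fix algebra generators $a_1,\dots,a_m$ of $kQ$. Send a $kQ$-module $V$ to the $k\langle x,y\rangle$-module $V^{m+1}$ defined as follows. The element $x$ acts by distinct scalars on the $m+1$ summands. The element $y$ has the block $I$ in position $(i-1,i)$ and the block $a_i$ in position $(i,i-1)$, for $1\le i\le m$.

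A map commuting with $x$ is block diagonal. It commutes with $y$ exactly when its blocks are equal and $kQ$-linear. So this functor is exact and fully faithful. For strictly wild $\Lambda$, composition gives a functor $\mathcal T:\operatorname{mod}kQ\to\operatorname{mod}\Lambda$ to which Lemma 2 applies.

Second, for a $\Lambda$-module $X$, let $\Pi X$ be the complex
$$\Lambda\otimes_k\Lambda\otimes_kX\longrightarrow\Lambda\otimes_kX,\qquad a\otimes b\otimes x\mapsto ab\otimes x-a\otimes bx,$$
in degrees $-1,0$. Its terms are free and depend only on $\dim X$, and $H^0\Pi X\cong X$. The functor $\Pi$ is exact, so it preserves witnesses and hence degenerations. By Lemma 3, it also reflects degenerations between modules of equal dimension.

**Proof of Theorem B.** Apply Lemma 6 to the map of Lemma 7. The resulting map $\widetilde F$ has a circuit of size $O(n)$. Proposition 5 gives representations $M_n,N_n$ of $Q$, of dimension $O(n)$, that have an $h$-lattice exactly when $h\ge H$.

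Thus $M_n\le_{\deg}N_n$. By Lemma 1(b), every witness for this pair has dimension at least $H\ge2^{n^2}$. By Lemma 2, $\mathcal TM_n\le_{\deg}\mathcal TN_n$, and every witness for this pair has dimension at least
$$2^{n^2}/\dim M_n.$$

We also have $\Pi\mathcal TM_n\le_{\deg}\Pi\mathcal TN_n$. By Lemma 3, the same lower bound holds for $\dim H^0Z$ in every triangle (T) for these complexes.

All these modules and complexes have dimension at most $Cn$, where $C$ depends only on $\Lambda$. Given a large $d$, choose a power of two $n$ with $d/(2C)<n\le d/C$. Both assertions follow. ∎

**Proof of Theorem C.** By [GSS], $0$ lies in the closure of the image of $f=(f_1,\dots,f_m)$ if and only if $f$ has an *approximate root*. This means a vector $y$ over $K$ with $f_i(y)\in tR$ for all $i$.

*Reduction from APS.* Introduce a variable $x_0$. In the circuits for $f$, replace each variable $x_i$ by the fraction $x_i/x_0$ and each constant $\gamma$ by $\gamma x_0/x_0$. Carry a numerator and a denominator through every gate, without cancelling, and bring the outputs to a common denominator. This gives a circuit of polynomial size for $F=(F_0,\dots,F_m)$, where $F_0$ is a positive power of $x_0$ and
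$$f_i(x/x_0)=F_i/F_0.$$
Every gate other than the given constants vanishes at the origin. In particular, the values $V_i(0)$ used in Proposition 5 require no computation.

Put $\xi=(1,0,\dots,0)$. A solution $(x_0,x)$ of $(F,\xi)$ gives the approximate root $x/x_0$. An approximate root $y$ gives the solution $(t^a,t^ay)$ for large $a$. So Proposition 5 produces representations with $M\le_{\deg}N$ if and only if $f$ has an approximate root.

The functors above turn these representations into pairs of matrices, and then into two-term complexes over $K_3$. They preserve and reflect degeneration. All matrices involved can be taken rational and are computed in polynomial time.

*Reduction to APS.* In the notation of Lemma 4, consider the entries of $g'g-1$ and $g'Mg-N$ as polynomials in $(g,g')\in\mathcal E^2$. If $M\le_{\deg}N$, then Lemma 4 gives an approximate root. Conversely, for an approximate root, $g^{-1}Mg=(g'g)^{-1}g'Mg$ is integral and reduces to $N$. Every polynomial vanishing on the orbit of $M$ then vanishes at $N$. ∎

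## 7. Proof of Theorem D

A $K_3$-module is a matrix of linear forms in $x,y,z$, with columns indexed by a basis at the source and rows by a basis at the sink. Let $S$ and $S'$ be the simple modules at the source and the sink. Put
$$\mathsf P=\begin{pmatrix}x\\y\\z\end{pmatrix},\qquad
\mathsf I=\begin{pmatrix}x&y&z\end{pmatrix},\qquad
\mathsf C=\begin{pmatrix}x&y\\y&z\end{pmatrix},$$
$$M=\mathsf P\oplus\mathsf I,\qquad N=\mathsf C\oplus S^2\oplus S'^2.$$

The projective cover and the injective envelope of $\mathsf C$ give exact sequences
$$0\to S'^4\to\mathsf P^2\to\mathsf C\to0,\qquad0\to\mathsf C\to\mathsf I^2\to S^4\to0.$$
An extension degenerates to the direct sum of its end terms. So $M^2\le_{\deg}N^2$, and therefore $M\le_{\hom}N$.

Suppose that $M\oplus X\le_{\deg}N\oplus X$. Let $r$ be the rank of $X$ over $k(x,y,z)$. The matrix $\bigwedge^rX$ of $r\times r$ minors has rank one. Hence
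$$\textstyle\bigwedge^rX=\gamma\,ab^{\mathsf T},$$
where $\gamma$ is a nonzero form, and each of $a,b$ is a vector of forms of a common degree with no common factor. For $r=0$, take $\gamma=a=b=1$.

Both $M\oplus X$ and $N\oplus X$ have rank $r+2$. After padding vectors with zeros,
$$\textstyle\bigwedge^{r+2}(M\oplus X)=\gamma\,a'b'^{\mathsf T},\qquad
\bigwedge^{r+2}(N\oplus X)=\gamma\,(xz-y^2)\,ab^{\mathsf T},$$
where $a'=(x,y,z)^{\mathsf T}\otimes a$ and $b'=(x,y,z)^{\mathsf T}\otimes b$.

A lattice for the degeneration gives invertible matrices $g_1,g_2$ over $K$ such that $g_2^{-1}(M\oplus X)g_1$ is integral and reduces to $N\oplus X$. Taking minors, we get
$$\gamma\,a''b''^{\mathsf T}\equiv\gamma\,(xz-y^2)\,ab^{\mathsf T}\pmod t.$$
Here $a''$ and $b''$ are vectors of forms over $K$, of degrees $\deg a+1$ and $\deg b+1$.

By Gauss's lemma, we can rescale $a''$ and $b''$ by opposite powers of $t$ so that both are integral, with nonzero reductions $\bar a$ and $\bar b$. Then
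$$\bar a\,\bar b^{\mathsf T}=(xz-y^2)\,ab^{\mathsf T}.$$
It follows that $\bar a=\ell a$ and $\bar b=\ell'b$ for rational functions $\ell,\ell'$ with $\ell\ell'=xz-y^2$. The entries of $a$ have no common factor, and neither do those of $b$. So $\ell$ and $\ell'$ are polynomials, and comparing degrees shows that they are linear forms. This contradicts the irreducibility of $xz-y^2$.

For complexes, $(\Pi M)^2\le_{\deg}(\Pi N)^2$, so $\Pi M\le_{\hom}\Pi N$. Suppose that $\Pi M\oplus X$ degenerates to $\Pi N\oplus X$, either as a complex or in the homotopy category. Then there is a triangle (T) for this pair. Lemma 3 gives $M\oplus H^0X\le_{\deg}N\oplus H^0X$, which we have just excluded. ∎

## References

- [ARZ] R. Aehle, Ch. Riedtmann, G. Zwara, *Complexity of degenerations of modules*, Comment. Math. Helv. 76 (2001), 781–803.
- [BILPS] M. Bläser, C. Ikenmeyer, V. Lysikov, A. Pandey, F.-O. Schreyer, *Variety membership testing, algebraic natural proofs, and geometric complexity theory*, arXiv:1911.02534.
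- [GSS] Z. Guo, N. Saxena, A. Sinhababu, *Algebraic dependencies and PSPACE algorithms in approximative complexity*, arXiv:1801.09275.
- [He] J. Heintz, *Definability and fast quantifier elimination in algebraically closed fields*, Theoret. Comput. Sci. 24 (1983), 239–277.
- [JSZ] B. T. Jensen, X. Su, A. Zimmermann, *Degenerations for derived categories*, J. Pure Appl. Algebra 198 (2005), 281–295; arXiv:math/0409570.
- [LL] T. Lehmkuhl, T. Lickteig, *On the order of approximation in approximative triadic decompositions of tensors*, Theoret. Comput. Sci. 66 (1989), 1–14.
- [Ma] J. Marquardt, *Degenerations of chain complexes*, arXiv:2609.28051.
- [No] N. Nornes, *Module degenerations and finite field extensions*, arXiv:1506.05832.
- [Re] M. Reineke, *Every projective variety is a quiver Grassmannian*, Algebr. Represent. Theory 16 (2013), 1313–1314.
- [Rie] Ch. Riedtmann, *Degenerations for representations of quivers with relations*, Ann. Sci. École Norm. Sup. 19 (1986), 275–301.
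- [Rin] C. M. Ringel, *The ladder construction of Prüfer modules*, arXiv:0705.3905.
- [Sm] S. O. Smalø, *Degenerations of representations of associative algebras*, Milan J. Math. 76 (2008), 135–164.
- [St] V. Strassen, *Relative bilinear complexity and matrix multiplication*, J. Reine Angew. Math. 375/376 (1987), 406–443.
- [Zw] G. Zwara, *Degenerations of finite-dimensional modules are given by extensions*, Compositio Math. 121 (2000), 205–218.
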